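# Optimal determination of periodic orbit stability exponents from homoclinic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Tomsovic obtained the stability exponent of a periodic orbit of an area-preserving map from the spacings of a family of homoclinic points. With $K$ points, their error is generically of order $K|\lambda|^{-K}$, where $\lambda$ is the unstable eigenvalue. Here an explicit procedure is shown to reach $|\lambda|^{-K^2/4+O(K)}$ from the same points, and this accuracy is shown to be optimal. For analytic symplectic maps in $2d$ dimensions, under two nondegeneracy conditions, a single family determines all the eigenvalues with error $\exp(-cK^{1+1/d})$. The power $1+1/d$ is also optimal.

## I. Introduction

In Gutzwiller's trace formula [1], a periodic orbit enters through its action and Maslov index, which fix a phase, and through its stability eigenvalues, which fix a weight. Li and Tomsovic have worked toward expressing these quantities through the homoclinic orbits of one fixed point. They treated the actions in Ref. [2] and the stability exponents in Ref. [3].

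The result of Ref. [3] concerns homoclinic points $h_m$ whose orbits follow a given periodic orbit for $m$ periods. If $t_m$ is a coordinate of $h_m$, then for an analytic area-preserving map

$$
\lambda=\lim_{m\to\infty}\frac{t_m-t_{m+1}}{t_{m+1}-t_{m+2}}. \tag{1}
$$

Whether homoclinic positions give the dominant and subdominant exponents in higher dimensions was left open there.

The scaling behind Eq. (1) also appears in the epistrophe theorem of Mitchell *et al.* [4], and in the recovery of Lyapunov exponents from orbit lengths [5–7]. De Simoi, Kaloshin, and Leguil [8] used Moser's normal form to expand along such a family to all orders, and extracted the Birkhoff invariants of symmetric billiards. Gogolev [9] recently derived higher-order expansions for three-dimensional flows of finite smoothness. These works concern two-dimensional return maps and use limits along an infinite family. An expansion of fixed order gives only an exponentially small error.

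This paper determines how much information the members with $m\le K$ contain. In two dimensions, they fix the exponent to within $|\lambda|^{-K^2/4+O(K)}$ (Theorem 1), and no better (Theorem 2). In $2d$ dimensions, they fix every eigenvalue, including subdominant and complex ones, to within $\exp(-cK^{1+1/d})$ (Theorem 3). The constant $c$ is explicit and lies within a factor $2^{1/d}$ of the best possible (Theorem 4).

The method is related to Richardson extrapolation with logarithmic terms, analyzed by Sidi [10] for known exponents and prescribed geometric nodes. Here the ratios are the unknowns, and the nodes are only approximately geometric.

Section II introduces the homoclinic family and the normal form. Section III derives the main results. Section IV treats a solvable example, which shows why simple ratios miss subdominant exponents and supplies the higher-dimensional lower bound. Section V concludes.

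## II. Basic concepts

### A. The homoclinic family

Let $M$ be a real-analytic symplectic map in $2d$ dimensions. Let $x$ be a hyperbolic fixed point, $y\ne x$ a hyperbolic point of period $n_\gamma$, and $F=M^{n_\gamma}$. Denote the unstable eigenvalues of $DF(y)$ by $\lambda_1,\dots,\lambda_d$, and put

$$
\sigma_j=1/\lambda_j,\qquad \chi_j=\ln|\lambda_j|=n_\gamma\mu_j ,
$$

where $\mu_j$ are the stability exponents. The index is dropped when $d=1$.

Write $U$ and $S$ for unstable and stable manifolds. Assume that there are transverse intersections $g'\in U(x)\cap S(y)$ and $h'\in U(y)\cap S(x)$. Take small disks $\Gamma^-\subset U(x)$ around $g'$ and $\Gamma^+\subset S(x)$ around $h'$.

By the shadowing theorem [11], for each large $m$ there is a unique $h_m\in\Gamma^+\cap F^m\Gamma^-$ whose orbit follows first that of $g'$ and then that of $h'$. For some $\theta\in(0,1)$,

$$
|h_m-h'|+|F^{-m}h_m-g'|\le C\theta^m,\qquad
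|F^{-i}h_m-y|\le C(\theta^i+\theta^{m-i})\quad(0\le i\le m). \tag{2}
$$

In the horseshoe of Ref. [3], the codes of $g'$, $h'$, and $h_m$ are $\overline0\cdot\overline\gamma$, $\overline\gamma\cdot\overline0$, and $\overline0\gamma^m\cdot\overline0$. No symbolic dynamics is needed below.

The closure $\Omega$ of the union of the orbits of the $h_m$ is a countable compact hyperbolic set. The map need only be defined and analytic near $\Omega$.

Let $t$ denote $d$ phase-space coordinates that form a chart on $\Gamma^+$. The data are the vectors $t_m=t(h_m)$ with $m\le K$. Their limit $t'=t(h')$ is not assumed known. Throughout, $K$ is sufficiently large, and $C$ denotes constants independent of $K$ and $m$.

Two conditions are imposed. The first is Diophantine.

**(H1)** For some $\tau>0$ and all $k\in\mathbb Z^d\setminus\{0\}$, one has $|\sigma^k-1|\ge C^{-1}|k|^{-\tau}$, where $\sigma^k=\prod_j\sigma_j^{k_j}$.

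This excludes a set of spectra of measure zero. By Poincaré's linearization theorem [12], it gives analytic coordinates on $S(y)$ and on $U(y)$ in which $F$ is linear and diagonal.

**(H2)** None of these $d$ coordinates of $g'\in S(y)$ vanishes.

For $d=1$ both conditions hold automatically.

### B. Normal-form coordinates

With $I_j=Q_jP_j$, the normal form of $F$ at $y$ is

$$
F_0:\ (Q_j,P_j)\mapsto\big(Q_j/\Sigma_j(I),\ P_j\Sigma_j(I)\big),\qquad \Sigma_j(0)=\sigma_j. \tag{3}
$$

For $d=1$, Moser's theorem [13] gives real-analytic area-preserving coordinates near $y$ in which $F=F_0$. For $d\ge2$ the transformation may diverge, and the following substitute is used. Estimates of this kind are familiar near elliptic points [14]; a proof is given in the Appendix.

**Lemma 1.** *Assume (H1). For each large $n$ there is a holomorphic chart $(Q,P)$ at $y$ in which $F=F_0+O(e^{-n})$ on a polydisk of radius $n^{-C}$, with $\Sigma_j=\sigma_j+o(1)$ there. The chart and its inverse have uniformly bounded first derivatives. The planes $P=0$ and $Q=0$ are the local manifolds $U(y)$ and $S(y)$ with their linearizing coordinates.*

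## III. Periodic orbit stability exponents

### A. A relation obeyed by the whole family

Take $n=K^4$ in Lemma 1. By Eq. (2) there is an integer $\ell=O(\ln K)$ such that $F^{-i}h_m$ lies well inside the chart for $\ell\le i\le m-\ell$. The maps $F^{\pm\ell}$ distort lengths by at most $K^C$. Hence, by Cauchy estimates and the inverse function theorem, the following constructions are valid on complex neighborhoods of radius $K^{-C}$.

Consider first the entry disk $F^\ell\Gamma^-$. At $F^\ell g'$ one has $Q=0$, and $|P_j|\ge K^{-C}$ by (H2). Transversality makes $Q$ a coordinate on this disk, with inverse derivative bounded by $K^C$. Since $dI_j=P_j\,dQ_j$ at that point, the same is true of $I$. On the disk one can therefore write

$$
P_j=G^-_j(I),\qquad K^{-C}\le|G^-_j|\le1 .
$$

Next parametrize the exit disk $F^{-\ell}\Gamma^+$ by $t$, which gives functions $P(t)$ and $I(t)$. Here $P(t')=0$, and $\|DP(t')^{-1}\|\le K^C$ by transversality.

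The orbit of $h_m$ takes $m-2\ell$ steps from one disk to the other. Up to $O(e^{-K^4})$, each step preserves $I$ and multiplies $P_j$ by $\Sigma_j(I)$, a number of modulus less than one. Write $\Sigma_j(t)$ for $\Sigma_j(I(t))$ and define

$$
\Psi_j(t)=\frac{P_j(t)\,\Sigma_j(t)^{2\ell}}{G_j^-(I(t))}.
$$

Then, for $\sqrt K\le m\le K$,

$$
\Psi_j(t_m)=\Sigma_j(t_m)^m+O(K^Ce^{-K^4}), \tag{4}
$$

where

$$
\Psi(t')=0,\qquad \Sigma(t')=\sigma,\qquad |\Psi|+\|D\Psi(t')^{-1}\|\le K^C. \tag{5}
$$

For $d=1$, use Moser's chart and a fixed $\ell$ instead. Then $\Psi$ and $\Sigma$ are real analytic and independent of $K$, and Eq. (4) has no error term for any large $m$. In particular,

$$
t_m-t'=c_0\sigma^m\big[1+(c_1m+O(1))\sigma^m\big],\qquad c_0\ne0, \tag{6}
$$

where $c_1$ is a nonzero multiple of the first Birkhoff coefficient $d\Sigma/dI(0)$. Unless that coefficient vanishes, the error of the ratio in Eq. (1) has exact order $m|\lambda|^{-m}$.

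### B. Interpolation at products of eigenvalues

Only the last $2N$ members of the family will be used, those in the window $m_0\le m\le K$, where

$$
N=\Big\lfloor \tfrac12\big(K-K^{1-1/(2d)}\big)\Big\rfloor,\qquad m_0=K+1-2N .
$$

For distinct nonzero complex nodes $z_1,\dots,z_N$, define

$$
\kappa=\max_i\prod_{k\ne i}\frac{|z_i|+|z_k|}{|z_i-z_k|},\qquad
\omega(\rho)=\rho^{m_0}\prod_k(\rho+|z_k|)^2 .
$$

The next estimate shows that Hermite interpolation tolerates small relative errors, however different the sizes of the nodes.

**Lemma 2.** *Let $16K^2\kappa^3\eta\le1$ and $\epsilon_l,\rho_l\ge0$. Suppose that throughout the window*

$$
\Big|\sum_i(b_i+ma_i)z_i^m\Big|\le\eta\sum_i(|a_i|+|b_i|)|z_i|^m+\sum_l\epsilon_l\rho_l^m .
$$

*Then*

$$
\sum_i(|a_i|+|b_i|)\,\omega(|z_i|)\le16K^2\kappa^3\sum_l\epsilon_l\,\omega(\rho_l). \tag{7}
$$

*Proof.* Let $L_i(z)=\prod_{k\ne i}(z-z_k)/(z_i-z_k)$, and set

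$$
W_i=(z/z_i)^{m_0}L_i^2,\qquad p_i=(z/z_i-1)W_i,\qquad \hat p_i=W_i-z_iW_i'(z_i)\,p_i .
$$

These polynomials contain only powers $z^m$ in the window. Pairing the coefficients of such a polynomial $p$ with the sequence $\sum_k(b_k+ma_k)z_k^m$ gives $\sum_k[b_kp(z_k)+a_kz_kp'(z_k)]$. This equals $a_i$ for $p=p_i$, and $b_i$ for $p=\hat p_i$.

Replace every coefficient by its modulus and evaluate at $\rho\ge0$. From the product formulas, $W_i$ and $p_i$ each give at most $4\kappa^2\omega(\rho)/\omega(|z_i|)$. Also $|z_iW_i'(z_i)|\le m_0+2(N-1)\kappa\le(K-1)\kappa$. So $p_i$ and $\hat p_i$ together give at most $8K\kappa^3\omega(\rho)/\omega(|z_i|)$.

Let $X$ be the left side of Eq. (7). Summing over $i$ yields $X\le8K^2\kappa^3[\eta X+\sum_l\epsilon_l\omega(\rho_l)]$, and the first term on the right is at most $X/2$. ∎

Unless stated otherwise, $z_1,z_2,\dots$ will be the numbers $\sigma^\alpha$, $\alpha\in\mathbb N_0^d$, in order of nonincreasing modulus. The number of these with modulus at least $e^{-w}$ is asymptotic to the simplex volume $w^d/(d!\,\chi_1\cdots\chi_d)$. Summation gives

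$$
-\sum_{k\le n}\ln|z_k|=\big(2^{1/d}c_*+o(1)\big)n^{1+1/d},\qquad
c_*=\frac d{d+1}\Big(\frac{d!\,\chi_1\cdots\chi_d}{2}\Big)^{1/d}. \tag{8}
$$

The first $K+1$ nodes have $|\alpha|\le CK^{1/d}$, and any unit interval contains at most $CK^{1-1/d}$ of their values $\ln|z_k|$. By (H1), each factor in $\kappa$ is at most $K^C$. If the two logarithmic moduli differ by at least $w\ge1$, the factor is at most $(1+e^{-w})/(1-e^{-w})$. For any subset of these nodes, therefore,

$$
\ln\kappa\le CK^{1-1/d}\ln K=o(m_0). \tag{9}
$$

For $d=1$, any set of consecutive powers of $\sigma$ has $\kappa\le C$.

### C. Two-dimensional maps

Let $d=1$ and $q=|\sigma|$. The logarithm of the exact form of Eq. (4) reads

$$
m=A(t_m)\ln|t_m-t'|+B(t_m),\qquad A(t')=-1/\chi. \tag{10}
$$

Here $A=1/\ln|\Sigma|$ and $B=A\ln|\Psi(t)/(t-t')|$ are real analytic near $t'$. The relation is *linear* in these two unknown functions, which suggests the following procedure.

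Start from Aitken's estimate of $t'$,

$$
s=t_K-\frac{(t_K-t_{K-1})^2}{t_K-2t_{K-1}+t_{K-2}} .
$$

Solve the $2N$ linear equations

$$
m=\sum_{k=-1}^{N-2}\big(A_k\ln|t_m-s|+B_k\big)(t_m-s)^k,\qquad m_0\le m\le K, \tag{11}
$$

and replace $s$ by $s-B_{-1}/A_0$. Do this $\lceil\log_2K\rceil+1$ times, and output $\hat\chi=-1/A_0$ from the last solution.

To analyze one round, put $\Delta=t'-s$ and $\xi_m=t_m-s$, and suppose that $r=|\Delta|q^{-K}\le q^{K/2}$. By Eq. (6), the starting value has $r=O(Kq^K)$. The same equation gives $\xi_m=c_0\sigma^m[1+O(Kq^{m_0})]$ in the window.

Set $a_k=-\chi c_0^kA_k$ and $b_k=c_0^k(B_k+A_k\ln|c_0|)$. The right side of Eq. (11) then equals $\sum_k(b_k+ma_k)\sigma^{km}$, up to an error allowed in Lemma 2 with $\eta=K^Cq^{m_0}$. Applied with $\epsilon_l=0$, the lemma shows that the system (11) is nonsingular.

Expanding the logarithm in Eq. (10) gives

$$
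m=A(t_m)\ln|\xi_m|+\Big[B(t_m)-\frac{\Delta\,A(t_m)}{\xi_m}\Big]+O(\Delta^2q^{-2m}).
$$

Expand $A$ and the bracket in powers of $\xi_m$, and truncate after degree $N-2$. The resulting coefficients include $A_0^*=A(s)$ and $B_{-1}^*=-\Delta A(s)$. By Cauchy estimates they satisfy Eq. (11) with a residual at most

$$
C^Kq^{(N-1)m}+C\Delta^2q^{-2m}.
$$

For the nodes $\sigma^{-1},\dots,\sigma^{N-2}$ one has, up to bounded factors,

$$
\omega(1)\asymp1,\quad\omega(q^{-1})\asymp q^{-K},\quad\omega(q^{-2})\asymp q^{-2K},\quad
\omega(q^{N-1})\asymp q^{(N-1)m_0+N(N-3)} .
$$

Since $m_0=\sqrt K+O(1)$,

$$
N(N+m_0)=\tfrac14\big[(K+1)^2-m_0^2\big]=\tfrac14K^2+O(K). \tag{12}
$$

Lemma 2, applied to the difference between the computed and the truncated coefficients, now gives

$$
|A_0-A(s)|+q^{-K}|B_{-1}+\Delta A(s)|\le CK^2(E+r^2),\qquad E=q^{K^2/4-CK}. \tag{13}
$$

The updated value of $\Delta$ is

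$$
\Delta+\frac{B_{-1}}{A_0}=\frac{\Delta\,(A_0-A(s))+(B_{-1}+\Delta A(s))}{A_0}.
$$

Hence $r_{\rm new}\le C_1K^2(E+r^2)$ for a constant $C_1$. The quantity $Y=2C_1K^2r$ starts below $q^{K/2}$ and obeys $Y_{\rm new}\le\max(Y^2,\,4C_1^2K^4E)$. The assumption on $r$ therefore persists, and after $\lceil\log_2K\rceil$ updates $r\le CK^2E$. A final use of Eq. (13), with $A(s)=-1/\chi+O(\Delta)$, proves the first result.

**Theorem 1.** *Let $d=1$. For all large $K$ the procedure above is well defined, and*

$$
|\hat\chi-n_\gamma\mu|\le|\lambda|^{-K^2/4+CK}. \tag{14}
$$

Both signs of $\lambda$ are covered. The sign itself is that of the ratio in Eq. (1).

### D. Optimality in two dimensions

The same lemma produces a second map with the same homoclinic points and a different exponent.

In Moser's chart, take a small region $V=\{|Q|,|P|<r_1,\ |I|<r_2\}$ whose boundary misses the countable set $\Omega$. For $m$ at least some $m_1$, the orbit of $h_m$ meets $V$ in exactly $m-\ell$ consecutive $F$-iterates, where $\ell$ now denotes a constant depending on $r_1$.

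The orbit enters on a curve $P=G^-(I)$ and leaves on a curve $Q=G^+(I)$, with $G^\pm(0)\ne0$. For small $r_2$, the variable $J=I/(G^+G^-)$ can replace $I$, and it is a coordinate on $\Gamma^+$ near $h'$. By Eq. (3), its value at $h_m$ is the unique small solution of

$$
J_m=\Sigma(J_m)^{m-\ell}. \tag{15}
$$

Choose real numbers $a_k,b_k$ such that, in the window,

$$
\sum_{k=1}^N\big[b_k-(m-\ell)a_k\big]J_m^k=m-\ell .
$$

Since $J_m=\sigma^{m-\ell}[1+O(mq^m)]$, Lemma 2 applies with nodes $\sigma,\dots,\sigma^N$ and $\rho=1$. It shows that the solution exists. Moreover $\omega(1)\le C$ and $\omega(q^k)\ge q^{Nm_0+N(N+1)}$, so Eq. (12) gives $|a_k|+|b_k|\le q^{-K^2/4-CK}$.

Define

$$
\zeta(J)=\prod_{m_1\le m<m_0}(J-J_m),\qquad
u=\epsilon\zeta\Big(1+\sum_ka_kJ^k\Big),\qquad
v=\epsilon\zeta\sum_kb_kJ^k,
$$

with $\epsilon=q^{K^2/4+C'K}$. For large $C'$, both $u$ and $v$ tend to zero on a fixed complex disk. They satisfy

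$$
v(J_m)=(m-\ell)\,u(J_m),\qquad m_1\le m\le K. \tag{16}
$$

Also $|\zeta(0)|\ge e^{-Cm_0^2}\ge e^{-CK}$, so that $|u(0)|\ge q^{K^2/4+CK}$.

Let $\psi(J)=Je^{v(J)}$, and define $\tilde\Sigma$ by $\tilde\Sigma(\psi(J))=\Sigma(J)e^{u(J)}$. Let $\tilde F$ be the area-preserving map (3) built from $\tilde\Sigma$, and replace $M$ by $M\circ F^{-1}\circ\tilde F$ in $V$ only. The entry and exit curves do not move, and $\chi$ changes by $-u(0)$. Equations (15) and (16) give

$$
\psi(J_m)=\tilde\Sigma(\psi(J_m))^{m-\ell}.
$$

The new homoclinic points thus lie on $\Gamma^+$ at $\psi(J_m)$, for $m_1\le m\le K$.

They can be moved back by a symplectic conjugation, which leaves the exponent unchanged. Near $h'$, complete $J$ to canonical coordinates $(J,\pi)$ with $\Gamma^+=\{\pi=0\}$, and use the canonical lift of $\psi^{-1}$. Near each of the finitely many remaining $h_m$, use the translation that restores it. Near the rest of $\Omega$, use the identity. These neighborhoods can be chosen disjoint and independent of $K$, and all the maps tend to the identity. This proves the second result.

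**Theorem 2.** *For every system of Sec. II with $d=1$, there are real-analytic area-preserving maps $M_K$, converging to $M$ uniformly on a fixed complex neighborhood of $\Omega$, that have exactly the same points $h_m$ for $m\le K$ and satisfy*

$$
|\chi(M_K)-\chi(M)|\ge|\lambda|^{-K^2/4-CK}. \tag{17}
$$

Any rule based on these points returns the same value for both maps, so it errs by at least half this amount for one of them. The functions $A,B$ of $M_K$ converge to those of $M$, so Theorem 1 holds for both maps with common constants. The coefficient $1/4$ is therefore sharp.

### E. Higher-dimensional maps

For general $d$, the eigenvalues are found by fitting Eq. (4) itself. Put $R=\exp(\ln^2K)$. A *fit* consists of a point $s\in\mathbb C^d$ and polynomial maps $\hat\Psi,\hat\Sigma:\mathbb C^d\to\mathbb C^d$ of degree at most $K^3$ such that:

1. $|s-t_K|\le e^{-\sqrt K}$, $\hat\Psi(s)=0$, and $\|D\hat\Psi(s)^{-1}\|\le R$.
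2. On the polydisk of radius $1/R$ about $s$, $|\hat\Psi_j|\le R$ and $1/R\le|\hat\Sigma_j|\le1$.
3. In the window, $|\hat\Psi_j(t_m)-\hat\Sigma_j(t_m)^m|\le e^{-K^3}$.

This definition involves only the data. Fits exist: by Eqs. (2), (4), and (5), one may take $s=t'$ and the Taylor polynomials of $\Psi$ and $\Sigma$. It remains to show that *every* fit gives the right eigenvalues. In this subsection, $E$ denotes any quantity bounded by $\exp[-(c_*+o(1))K^{1+1/d}]$, uniformly over fits.

Use $J=\Psi(t)$ as a coordinate, and regard $\hat\Psi,\hat\Sigma,\Sigma$ as functions of $J$. They are holomorphic on the polydisk of radius $R^{-2}$ about $0$. By Eq. (4), the points $J_m=\Psi(t_m)$ in the window have components $\sigma_j^m[1+O(K^C\theta^m)]$.

Set $\eta=\theta^{m_0/2}$ and $\rho=|z_N|$. Let $\varphi$ be holomorphic and bounded by $R^C$ on that polydisk, and let $\varphi_i$ be its coefficient of $J^\alpha$ when $z_i=\sigma^\alpha$. For $N'=N-1$ or $N$,

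$$
\Big|\varphi(J_m)-\sum_{i\le N'}\varphi_iz_i^m\Big|\le\eta\sum_{i\le N'}|\varphi_i||z_i|^m+R^C\rho^{m-m_0}. \tag{18}
$$

Indeed, the retained monomials have degree at most $CK^{1/d}$, and hence relative error at most $\eta$. The omitted ones sum to at most $R^C\rho^{m-m_0}\sum_\alpha(2R^2)^{|\alpha|}|\sigma^\alpha|^{m_0}$, and this series is bounded.

In Lemma 2, the last term of Eq. (18) contributes

$$
R^C\rho^{-m_0}\omega(\rho)\le R^C4^N\prod_{i<N}|z_i|^2=E,
$$

by Eq. (8). This remains true if the node $z_N$ is replaced by any number of modulus at most one. Errors $O(e^{-K^3})$ are absorbed in the same term. Any node of modulus at least $1/(2R)$ has $\omega\ge(2R)^{-K-1}$, and $K\ln R=o(K^{1+1/d})$. In both applications below, the lemma therefore bounds the coefficients at such a node by $E$.

*Step 1: locating the fitted value.* Fix $j$, and put $z_*=\hat\Sigma_j|_{J=0}$ and $\delta=\eta^{1/4}$. Condition 2 and Cauchy estimates give $\hat\Sigma_j(J_m)^m=z_*^m[1+O(\eta)]$.

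Suppose that $|z_*-z_i|\ge\delta(|z_*|+|z_i|)$ for all $i<N$. By (H1), at most one $z_i$ is within relative distance $K^{-C}$ of $z_*$. The argument for Eq. (9) then gives $\kappa\le\delta^{-1}e^{o(m_0)}$ for the nodes $z_1,\dots,z_{N-1},z_*$. Thus $K^2\kappa^3\eta\to0$, and Lemma 2 applies to condition 3, with $\hat\Psi_j$ expanded by Eq. (18). It bounds the coefficient of $z_*^m$ by $E$. But that coefficient is $-1$, a contradiction.

Consequently $z_*=\sigma^\beta[1+O(\delta)]$ for some $\beta=\beta(j)\in\mathbb N_0^d$. It follows that $|\sigma^\beta|\ge1/(2R)$ and $|\beta|\le C\ln^2K$.

*Step 2: sharpening the estimate.* The function $u=\hat\Sigma_j/\Sigma^\beta-1$ is bounded by $CR$ on the polydisk. It satisfies $u(0)=O(\delta)$, and so $u(J_m)=O(\delta)$. By Eq. (4), condition 3 becomes $\hat\Psi_j(J_m)=J_m^\beta[1+u(J_m)]^m+O(e^{-K^3})$. Equivalently,

$$
(J^\beta-\hat\Psi_j)(J_m)+m\,[1+O(K\delta)]\,(J^\beta u)(J_m)=O(e^{-K^3}).
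$$

The nonlinearity has become a relative error. Expand both functions by Eq. (18), and apply Lemma 2 to $z_1,\dots,z_N$ with $CK^2\delta$ in place of $\eta$, as Eq. (9) permits. The coefficients at the nodes $\sigma^\beta$, $1$, and $\sigma_1,\dots,\sigma_d$ give, at $J=0$,

$$
|u|\le E,\qquad |\hat\Psi_j-J^\beta|\le E,\qquad |\nabla(\hat\Psi_j-J^\beta)|\le E. \tag{19}
$$

*Step 3: excluding products of eigenvalues.* The gradient of $J^{\beta(j)}$ at $0$ is a unit coordinate vector if $|\beta(j)|=1$, and zero otherwise. By Eq. (19), the matrix with these rows is within $E$ of $D_J\hat\Psi(0)$. The inverse of the latter is bounded by $R^C$, by conditions 1 and 2, Eq. (5), and $|s-t'|\le2e^{-\sqrt K}$. The former matrix is therefore invertible, and so it is a permutation matrix.

Hence the numbers $\sigma^{\beta(j)}$ are $\sigma_1,\dots,\sigma_d$ in some order. Equation (19) also gives $|\hat\Psi|\le E$ at $t'$, so $|s-t'|\le E$ by the inverse function theorem. Together with $|u(0)|\le E$, this proves the third result.

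**Theorem 3.** *Assume (H1) and (H2). For all large $K$ a fit exists. After a permutation of its components, every fit satisfies*

$$
\big|\hat\Sigma_j(s)-\lambda_j^{-1}\big|\le\exp\!\big[-(c_*+o(1))K^{1+1/d}\big],\qquad j=1,\dots,d, \tag{20}
$$

*with $c_*$ given by Eq. (8).*

The same accuracy follows for all the exponents $\mu_j$, and for the trace-formula weight

$$
|\det(DF(y)-1)|^{-1/2}=\prod_j\frac{|\sigma_j|^{1/2}}{|1-\sigma_j|}.
$$

For $d=1$ one has $c_*=\chi/4$, in agreement with Theorem 1.

## IV. Explicit example

Let $D$ be a real normal matrix whose eigenvalues $\sigma_j$ satisfy $0<|\sigma_j|<1$ and (H1). Put $L(Q,P)=(D^{-T}Q,DP)$, $y=0$, $h'=(Q_0,0)$, and $g'=(0,P_0)$, with $Q_0,P_0\ne0$. Let

$$
Z=\{0\}\cup\{L^{-k}h':k\ge1\}\cup\{L^kg':k\ge0\},
$$

and choose $x$ far from the origin. Define $M=L$ near $Z$, and $M(z)=x+L(z-x)$ near $x+Z$. Near $h'$ and $x+h'$, let $M$ be the translations taking these points to $x+g'$ and $g'$, respectively.

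This is a system of the type described in Sec. II, with $\Gamma^-\subset\{P=P_0\}$, $\Gamma^+\subset\{Q=Q_0\}$, and

$$
h_m=(Q_0,\,D^mP_0).
$$

If an eigencomponent of $P_0$ vanishes, the family does not depend on the corresponding eigenvalue. Condition (H2) therefore cannot simply be dropped. When it holds, scaled eigencoordinates give $t_m=(\sigma_1^m,\dots,\sigma_d^m)$.

The example shows why Eq. (1) does not extend direction by direction. Take $d=2$ and $0<\sigma_2<\sigma_1^2$. Conjugate near $h'$ by the canonical lift of $(t_1,t_2)\mapsto(t_1,t_2+t_1^2)$. The data become

$$
t_m=(\sigma_1^m,\ \sigma_2^m+\sigma_1^{2m}).
$$

For every nonzero linear combination of these components, the ratio (1) tends to $\lambda_1$ or $\lambda_1^2$, never to $\lambda_2$. Theorem 3 recovers both eigenvalues.

Finally, return to general $d$ and the unconjugated map. Near $Z$, replace $D$ by the matrix $D_\epsilon$ with the same eigenvectors and eigenvalues $\sigma_j|\sigma_j|^\epsilon$, where $\epsilon>0$. This preserves (H1) and (H2), and multiplies every exponent by $1+\epsilon$. It moves $t_m$ by a vector $\Delta_m=O(\epsilon)$, uniformly in $m$.

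Seek a polynomial $w(t)=\sum_{i\le K+1}w_it^{\alpha_i}$, where $z_i=\sigma^{\alpha_i}$, such that

$$
w(t_m)=\sum_iw_iz_i^m=\Delta_m,\qquad 0\le m\le K .
$$

This Vandermonde system is solved by pairing $\Delta_m$ with the coefficients of the Lagrange polynomials, which gives

$$
|w_i|\le C\epsilon\,\kappa\,2^K\prod_{k\le K+1}|z_k|^{-1}.
$$

By Eqs. (8) and (9), $w$ tends to zero on a fixed complex ball for a suitable $\epsilon=\exp[-(2^{1/d}c_*+o(1))K^{1+1/d}]$. In the original real coordinates, $w$ can be made real by taking real parts of its coefficients. Conjugating near $h'$ by the canonical lift of $(\mathrm{id}+w)^{-1}$ then restores every $h_m$ with $m\le K$. This proves the last result.

**Theorem 4.** *For every spectrum satisfying (H1), there is a system $M$ with that spectrum and a sequence of real-analytic symplectic maps $M_K\to M$, uniformly on a fixed complex neighborhood of $\Omega$, all satisfying (H1) and (H2). The maps $M_K$ and $M$ have the same points $h_m$ for $m\le K$, while for every $j$*

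$$
|\chi_j(M_K)-\chi_j(M)|\ge\exp\!\big[-(2^{1/d}c_*+o(1))K^{1+1/d}\big]. \tag{21}
$$

## V. Conclusion

The ratio formula of Li and Tomsovic is the leading consequence of a relation, Eq. (4), that the whole homoclinic family obeys. Fitting this relation improves the error for area-preserving maps from $K|\lambda|^{-K}$ to the optimal $|\lambda|^{-K^2/4+O(K)}$. In higher dimensions it gives the full stability spectrum from one family, with the optimal power of $K$ in the exponent. This answers the question of Ref. [3] under (H1) and (H2).

The estimates assume exact data, and their constants depend on the orbit. The lower bounds refer to maps analytic near $\Omega$, the class in which the upper bounds are proved. They do not exclude better accuracy when the map is known to lie in a special family.

For $d\ge2$, it remains open where the best constant lies between $c_*$ and $2^{1/d}c_*$, and what happens for resonant spectra. It would also be useful to have an algorithm for finding a fit that is as simple as Eq. (11).

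## Appendix: Proof of Lemma 1

In complex symplectic eigencoordinates $z=(Q,P)$, write $F(z)=Lz+f(z)$, with $L$ diagonal and $f=O(|z|^2)$. By (H1), the only resonant monomials are $Q_jI^\alpha$ in component $Q_j$ and $P_jI^\alpha$ in component $P_j$. Every other monomial of degree at most $n$ has a divisor satisfying

$$
|L^\alpha-L_i|\ge C^{-1}n^{-\tau}\max(|L^\alpha|,|L_i|),
$$

where $L_i$ are the diagonal entries of $L$.

Seek $T=\mathrm{id}+\phi$ with $F\circ T=T\circ(L+\nu)$ through degree $n$. Here $\nu$ is resonant, $\phi$ is nonresonant, and both begin at degree at least two. In terms of $X=\nu+\phi\circ L-L\phi$, the equation is

$$
X=f(z+\phi)-\big[\phi(Lz+\nu)-\phi(Lz)\big]\quad\text{through degree } n. \tag{A1}
$$

Use the submultiplicative norm $\sum_\alpha|c_\alpha|r^{|\alpha|}$, maximized over components, with $r=n^{-2\tau-2}$. The polynomial $X$ determines $\phi$ and $\nu$, and the divisor bound gives

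$$
\|\phi\|+\|\phi\circ L\|+\|L^{-1}\nu\|\le Cn^\tau\|X\|.
$$

Choose $C_0$ so that $\|f(z+\phi)\|\le C_0r^2$ whenever $\|\phi\|\le r$. If $\|X\|\le2C_0r^2$, then for large $n$ one has $\|\phi\|\le r$, and the bracket in Eq. (A1) has norm at most

$$
\|\phi\circ L\|\,\big[(1+Cn^\tau r)^n-1\big]\le Cn^{2\tau+1}r^3\le C_0r^2 .
$$

Iteration of Eq. (A1) from $X=0$ thus preserves the bound $\|X\|\le2C_0r^2$. Each iteration fixes one more degree, so a solution is reached in at most $n$ steps. On the polydisk of radius $r/2$, $DT=1+o(1)$. Writing the $P_j$ component of $L+\nu$ as $P_j\Sigma_j(I)$, one also has $\Sigma_j=\sigma_j+o(1)$ there.

Next, $L+\nu$ agrees with $F_0$ through degree $n$. To see this, continue the construction formally to all orders. Birkhoff's formal normal form theorem [15] supplies formal integrals $I_j+O(|z|^3)$ of $F$, and hence of $L+\nu$.

The map $L+\nu$ commutes with the rotations $(Q_j,P_j)\mapsto(e^{i\vartheta_j}Q_j,e^{-i\vartheta_j}P_j)$, so each Fourier component of an integral is an integral. Its lowest-order term is $L$-invariant, and by (H1) only the zero component can occur. The integrals are therefore series $I_j+O(|I|^2)$ in $I$ alone. Inverting them shows that each $I_j$ is conserved, so the $Q_j$ component of $L+\nu$ is $Q_j/\Sigma_j(I)$.

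On the planes $P=0$ and $Q=0$, $\nu$ vanishes. By uniqueness of the linearizing series, $T(Q,0)$ and $T(0,P)$ are the Taylor polynomials of the Poincaré parametrizations of $U(y)$ and $S(y)$. Add the two convergent tails to $T$. This makes it exact on both planes, and affects neither the bounds nor the terms through degree $n$.

The function $T^{-1}FT-F_0$ is now bounded on a polydisk of radius $r/C$, and vanishes to order $n+1$ at the origin. By the Schwarz lemma it is $O(e^{-n})$ on the polydisk of radius $r/(eC)$. ∎
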